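\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{dummy}{}[section]
\newtheorem{thm}[dummy]{Theorem}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{cor}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{nn}[dummy]{Notation}
\newtheorem{construction}[dummy]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[dummy]{Remark}
\newtheorem{obs}[dummy]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Nm}{Nm}
\numberwithin{equation}{section}

\begin{document}

\title[Real gonality and the Brill--Noether bound]{Real gonality and the Brill--Noether bound:\\ a logarithmic gap}
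\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the real gonality of a real algebraic curve with real points can exceed the Brill--Noether bound by an arbitrarily large amount. For infinitely many $g$, we construct real curves of genus $g$ on which every nonconstant real rational function has degree at least $\frac g2+\frac12\log_2 g-\log_2\log_2 g$, and we obtain a gap of logarithmic order for a set of genera of density one. The examples include $M$-curves and non-separating curves with any positive number of real components. In particular, the bound $\lfloor (g+3)/2\rfloor+3$ asserted by Ballico is false. The proof descends real pencils through a tower of double covers while keeping track of the points at which their Wronskians alternate in sign.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{gonality} of a smooth projective complex curve is the least degree of a nonconstant map from the curve to $\PP^1$. By the existence theorem of Brill--Noether theory, the gonality of a curve of genus $g$ is at most
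\begin{equation}\label{eq:BN}
\left\lfloor \frac{g+3}{2}\right\rfloor,
\end{equation}
with equality for a general curve.

Now let $X$ be a \emph{real curve}, meaning a smooth, projective, geometrically connected curve over $\R$. Its \emph{real gonality} $\gon_\R(X)$ is the least degree of a nonconstant morphism $X\to\PP^1_\R$. This can be larger than \eqref{eq:BN}, even when $X(\R)\ne\emptyset$, because the pencils of low degree may all occur in complex conjugate pairs. There are examples in genus $4$, lying on a real quadric without real lines, and in genus $8$; see \cite{Cha} and the introduction of \cite{CC}. In the other direction, Coppens and Huisman \cite{CH} developed a Brill--Noether theory for real pencils with prescribed topological behavior. Gabard \cite{Gab} proved that if $X$ is \emph{separating}, meaning that $X(\C)\setminus X(\R)$ is disconnected, and $X(\R)$ has $s$ components, then $\gon_\R(X)\le (g+s+1)/2$.

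It is natural to ask whether \eqref{eq:BN} survives over $\R$ up to an additive constant. Ballico \cite{Bal} asserted that it does, and that every real curve with real points satisfies
\begin{equation}\label{eq:Ballico}
\gon_\R(X)\le\left\lfloor \frac{g+3}{2}\right\rfloor+3.
\end{equation}
Coppens \cite{Cop} later pointed out that the argument lacks the step that would propagate a real pencil through the moduli space. To our knowledge the question has remained open, and no curve with real points has been shown to exceed \eqref{eq:BN} by more than one. We prove in this paper that no constant suffices.

\subsection{Real curves of large gonality}

For integers $n,c\ge0$, let $\alpha_c(n)$ be the number of ones among the lowest $c$ binary digits of $n$.

\begin{thm}\label{thm:main}
Let $c$ and $d$ be positive integers such that
\begin{equation}\label{eq:hyp}
\alpha_c(d)\ge1\qquad\text{and}\qquad 2\lfloor d/2^c\rfloor>c\,(\alpha_c(d)-1).
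\end{equation}
Then for every $g\ge 2d-1-\alpha_c(d)$ and every $1\le s\le g+1$, there is a real curve $X$ of genus $g$ such that $X(\R)$ has $s$ components and
\[\gon_\R(X)>d.\]
One can take $X$ non-separating when $s\le g$, and the inequality holds on a neighborhood of $X$ in the moduli space of real curves.
\end{thm}

By comparison, a complex curve of gonality greater than $d$ has genus at least $2d-1$. Condition \eqref{eq:hyp} allows one to use all but about $2\log_2\log_2 d$ of the binary digits of $d$.

\begin{cor}\label{cor:main}
Each of the following holds for some real curve $X$ of genus $g$, with any prescribed number $1\le s\le g+1$ of real components.
\begin{enumerate}[(i)]
\item For infinitely many $g$,
\[\gon_\R(X)\ge \frac g2+\frac12\log_2 g-\log_2\log_2 g.\]
\item Given $\delta>0$, for all $g$ outside a set of density zero,
\[\gon_\R(X)\ge \frac g2+\Big(\frac14-\delta\Big)\log_2 g.\]
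\item For $g=5878$, we have $\gon_\R(X)\ge 2944$, which violates \eqref{eq:Ballico}.
\end{enumerate}
\end{cor}

Some restriction on the topological type is unavoidable, since Gabard's theorem bounds the gap for separating curves with boundedly many real components. We do not treat curves without real points or separating curves with $s\le g$, and we prove no upper bounds.

\subsection{The method and related work}

Our setting resembles that of the graded $r$-spin disks of Buryak, Clader, and Tessler \cite{BCT}. They study a disk through its double, allow a boundary circle to contract to a point, and equip a real line bundle on the boundary with a grading that alternates at the marked points. We use none of their theorems, but here too the boundary data to carry through a degeneration are the alternations of a real section. For us that section is the Wronskian of a pencil.

We start from a disk with $g$ contracted boundary circles. If about half of them lie on the imaginary axis of the upper half-plane, then every real pencil of degree $d$ is composed with $z\mapsto z^2$, and the problem is halved. When $d$ is odd, one condition is saved. Repeating this suggests the count $2d-\alpha(d)$, where $\alpha$ is the binary digit sum. This count is familiar from Milgram's nonsingular bilinear maps \cite{Mil}, which suggested the recursion to us.

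The recursion fails as it stands, because each halving creates base points, and a base point placed at a node cancels the condition imposed by that node. We therefore put spare nodes at every stage and push them slightly off the axis. A spare node that is not needed then forces the Wronskian to alternate at one more real point. Base points multiply the Wronskian by a square or by a norm, so they never remove an alternation.

That a first-order deformation of a hyperelliptic curve imposes linear conditions on Wronskians is in the spirit of the theory of ribbons \cite{Fong}. The orthogonality relations we use are those of multipoint Pad\'e approximation to a Markov function \cite{GL}. For cuspidal rational curves, the closest earlier result we know is that of Eremenko and Gabrielov \cite{EG}, by which the real Wronski map for pencils of odd degree $d\geq3$ is not surjective.

\subsection{Plan of the paper}

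In Section~\ref{sec:pencils}, we reduce Theorem~\ref{thm:main} to a question about pencils of real polynomials. Section~\ref{sec:bc} introduces boundary conditions on Wronskians and states the inductive result, Theorem~\ref{thm:induction}, whose proof occupies Section~\ref{sec:descent}. We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in Section~\ref{sec:proofs}.

\section{Real pencils on disks with contracted boundaries}\label{sec:pencils}

Throughout, $\HH$ is the open upper half-plane, $[n]=\{1,\dots,n\}$, and $\cP_e$ is the space of real polynomials of degree at most $e$. For $e\ge1$, let $G_e$ be the Grassmannian of two-dimensional subspaces of $\cP_e$. We call its elements \emph{pencils}, and we allow them to have base points. The pencil with basis $P,Q$ is determined by the polynomial
\[K(z,w)=P(z)Q(w)-Q(z)P(w),\]
which is well-defined up to a nonzero real scalar, and we write $K\in G_e$. Its \emph{Wronskian} is the nonzero polynomial
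\[W_K(z)=(\partial_wK)(z,z)=PQ'-QP'\in\cP_{2e-2}.\]

\begin{obs}\label{obs:finite}
The map $G_e\to\PP(\cP_{2e-2})$ given by $K\mapsto W_K$ has finite fibers. Indeed, on the complex Grassmannian it is given by linear forms in the Pl\"ucker coordinates with no common zero, so it contracts no curve. Also, for each $K$, the set $\{\zeta\in\HH: K(\zeta,\bar\zeta)=0\}$ has real dimension at most one, since $K$ is a nonzero polynomial.
\end{obs}

For a finite set $Z\subset\HH$, let $X_Z$ be the curve over $\R$ obtained from $\PP^1$ by identifying $\zeta$ with $\bar\zeta$ for every $\zeta\in Z$. It has arithmetic genus $|Z|$, and its real locus consists of $\PP^1(\R)$ and $|Z|$ isolated nodes. These are contracted boundary nodes in the sense of \cite[Section 2.3]{BCT}.

\begin{prop}\label{prop:smoothing}
Let $|Z|=g\ge2$ and $d\ge1$. Suppose there is no pair $(T,K)$ with $T\subseteq Z$, $|T|<d$, and $K\in G_{d-|T|}$ such that
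\[K(\zeta,\bar\zeta)=0\qquad\text{for all }\zeta\in Z\setminus T.\]
Then every smooth real curve sufficiently close to $X_Z$ has real gonality greater than $d$. For each $1\le s\le g+1$, some of these curves have $s$ real components, and they are non-separating when $s\le g$.
\end{prop}

\begin{proof}
We work in the real locus of the Hilbert scheme of tricanonically embedded stable curves, with its Euclidean topology. This scheme is smooth, and near $X_Z$ it maps smoothly to the product of the deformation spaces of the nodes \cite[Section 1]{DM}. Each node of $X_Z$ has versal real deformation $x^2+y^2=t$, so we may choose the signs of the $g$ parameters $t$ independently. A node with $t>0$ becomes an oval, and a node with $t<0$ becomes a neck without real points. Hence the quotient of the smoothed curve by conjugation is a disk with one hole for each positive parameter and one cross-cap for each negative parameter. This gives the last assertion.

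Suppose that smooth real curves $X_i\to X_Z$ carry nonconstant real maps $f_i\colon X_i\to\PP^1_\R$ of degree at most $d$. Passing to a subsequence, we may assume that all $f_i$ have the same degree $d'$. By compactness of the real locus of the Hilbert scheme of points, we may also assume that the divisors $D_i=f_i^{-1}(\infty)$ converge to a real subscheme $D_0\subset X_Z$ of length $d'$. Let $I$ be its ideal sheaf. Since $h^1(\omega_{X_i}(-D_i))=h^0(\cO(D_i))\ge2$, and the ideal sheaves of a flat family of subschemes of a flat family of curves are flat, semicontinuity gives
\[h^1(I\otimes\omega_{X_Z})\ge2.\]

Let $T\subseteq Z$ index the nodes at which $I$ is not invertible, and let $\nu\colon X'=X_{Z\setminus T}\to X_Z$ be the normalization at these nodes. As for any rank-one torsion-free sheaf on a nodal curve, we have $I=\nu_*M$ for the line bundle $M=\nu^*I/\text{torsion}$, which is defined over $\R$. Comparing Euler characteristics gives $\deg M=-d'-|T|$. By Serre duality on $X'$, the real line bundle
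\[\omega_{X'}\otimes(M\otimes\nu^*\omega_{X_Z})^{-1}\]
has two independent real sections, and its degree is $d'-|T|$. Pulling the sections back to $\PP^1_\R$ gives independent polynomials $P,Q\in\cP_{d'-|T|}$; in particular, $|T|<d'\le d$. For each $\zeta\in Z\setminus T$, the gluing of the fibers at the node gives $\lambda\in\C^*$ with $P(\zeta)=\lambda P(\bar\zeta)$ and $Q(\zeta)=\lambda Q(\bar\zeta)$. Thus $K(\zeta,\bar\zeta)=0$, contradicting the hypothesis.
\end{proof}

\section{Boundary conditions}\label{sec:bc}

We say that a nonzero real polynomial \emph{alternates} at $x\in\R$ if it has a zero of odd order there. Dimensions below are those of semialgebraic sets, and we use their standard behavior under semialgebraic maps \cite{BCR}.

\begin{definition}\label{def:bc}
Let $e\ge1$ and $\ell,b,m\ge0$ be integers. A \emph{boundary condition of type $(e,\ell,b,m)$} is a triple $\fB=(\Theta,\eta,L)$, in which:
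\begin{enumerate}[(i)]
\item $\Theta$ is a compact semialgebraic set of dimension at most $m$;
\item $\eta\colon\Theta\to\PP(\cP_{2\ell})$, written $\theta\mapsto\eta_\theta$, is continuous and semialgebraic;
\item $L\subseteq\Theta\times\cP_{2e-2}$ is a closed semialgebraic set, each fiber $L_\theta$ is a linear subspace, and every nonzero element of $L_\theta$ alternates at $b$ or more points of $(0,\infty)$.
\end{enumerate}
A \emph{solution of $\fB$ on} a finite set $Z\subset\HH$ is a pair $(\theta,K)\in\Theta\times G_e$ such that
\[W_K\in L_\theta\qquad\text{and}\qquad\eta_\theta(\zeta)\,K(\zeta,\bar\zeta)=0\ \text{ for all }\zeta\in Z.\]
A point $\zeta\in Z$ with $\eta_\theta(\zeta)=0$ is said to be \emph{excused}.
\end{definition}

The parameter $\theta$ should be thought of as recording the base points created at earlier stages of the descent. They excuse at most $\ell$ nodes.

\begin{nn}
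For $\fB$ of type $(e,\ell,b,m)$ and $n\ge0$, set
\[\rho_n(\fB)=m+(2e-2)-b-n,\qquad \gamma_n(\fB)=n+b-\ell-(2e-2).\]
\end{nn}

Thus $\rho_n$ is the expected dimension of the space of solutions on $n$ points, while $\gamma_n$ compares the number of conditions that cannot be excused with $\dim G_e=2e-2$. The main theorem of this section is the following.

\begin{thm}\label{thm:induction}
Let $c,D,J,n$ be non-negative integers such that either $c=n=0$, or $c\ge1$ and
\begin{equation}\label{eq:enough}
n\ge\sum_{t=0}^{c-1}\big(\lfloor D/2^t\rfloor+J\big).
\end{equation}
Consider a finite collection of boundary conditions, each of which satisfies
\begin{equation}\label{eq:admissible}
e\le D,\qquad\rho_n(\fB)\le J,\qquad\gamma_n(\fB)+\alpha_c(e)>0.
\end{equation}
Then there is a set $Z\subset\HH$ of $n$ points on which none of them has a solution.
\end{thm}

The proof is given in the next section. We first show that, in general position, few nodes are excused.

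\begin{lemma}\label{lem:generic}
Let $\fB$ be a boundary condition. Outside a semialgebraic subset of $\HH^n$ of dimension less than $2n$, every solution of $\fB$ on $(\zeta_1,\dots,\zeta_n)$ has at most $\rho_n(\fB)$ excused points.
\end{lemma}

\begin{proof}
If $L_\theta\neq0$, then some nonzero element of $L_\theta$ vanishes at $\dim L_\theta-1$ prescribed negative numbers. It also has $b$ positive zeros, so $\dim L_\theta-1\le 2e-2-b$. By Observation~\ref{obs:finite}, the set of pairs $(\theta,K)$ with $W_K\in L_\theta$ therefore has dimension at most $m+2e-2-b$.

Fix $E\subseteq[n]$, and consider the triples $(\theta,K,(\zeta_k))$ such that $(\theta,K)$ is a solution whose excused points are exactly the $\zeta_k$ with $k\in E$. Given $(\theta,K)$, there are finitely many possibilities for $\zeta_k$ when $k\in E$, and a set of dimension at most one when $k\notin E$. Hence these triples form a set of dimension at most
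\[m+2e-2-b+n-|E|=2n+\rho_n(\fB)-|E|.\]
When $|E|>\rho_n(\fB)$, its projection to $\HH^n$ has dimension less than $2n$.
\end{proof}

\section{Descent along a double cover}\label{sec:descent}

We split the proof of Theorem~\ref{thm:induction} into three parts. We first describe the pencils that are composed with a double cover, then construct the boundary conditions inherited by the quotient, and finally show that solutions specialize to solutions of the inherited conditions.

\subsection{Even pencils}

\begin{nn}
Let $\pi(z)=z^2+1$. For $h\in\cP_j$, define $\Nm h\in\cP_j$ by
\[(\Nm h)(\pi(z))=h(z)h(-z).\]
For $K\in G_e$, the polynomials $K$ and $(\partial_z+\partial_w)K$ are antisymmetric, of total degrees at most $2e-1$ and $2e-2$. Their restrictions to $w=-z$ are therefore odd, and we define real polynomials $A_K$ and $B_K$ by
\[K(z,-z)=z\,A_K(\pi(z)),\qquad\big((\partial_z+\partial_w)K\big)(z,-z)=z\,B_K(\pi(z)).\]
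They satisfy $\deg A_K\le e-1$ and $\deg B_K\le e-2$.
\end{nn}

\begin{obs}\label{obs:norm}
If $h\ne0$, then $\Nm h\ne0$, and $\Nm h$ vanishes at $\pi(\zeta)$ whenever $h$ vanishes at $\zeta$. Moreover, $\Nm h\ge0$ on $(-\infty,1]$, because $(\Nm h)(1-y^2)=|h(iy)|^2$ for real $y$.
\end{obs}

\begin{lemma}\label{lem:even}
Suppose that $K\in G_e$ satisfies $A_K=0$. Then there are an integer $1\le e'\le e/2$, a pencil $K'\in G_{e'}$, and a nonzero $h\in\cP_{e-2e'}$ such that
\begin{align}
K(z,w)&=h(z)h(w)\,K'(\pi(z),\pi(w)),\label{eq:K}\\
W_K(z)&=2z\,h(z)^2\,W_{K'}(\pi(z)),\label{eq:W}\\
B_K&=-4\,(\Nm h)\,W_{K'}.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
The hypothesis says that the nonconstant real rational function $P/Q$ is even. Hence $P/Q=P_1(\pi)/Q_1(\pi)$ for coprime real polynomials $P_1,Q_1$, the larger of whose degrees is some $e'\ge1$. The polynomials $P_1(\pi)$ and $Q_1(\pi)$ are again coprime, so $P=hP_1(\pi)$ and $Q=hQ_1(\pi)$ with $h\in\cP_{e-2e'}$. This proves \eqref{eq:K}.

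Now differentiate \eqref{eq:K} and set $w=\pm z$. The terms involving derivatives of $h$ vanish, since $K'$ vanishes on the diagonal. The first and second partial derivatives $\partial_1K'$ and $\partial_2K'$ restrict on the diagonal to $-W_{K'}$ and $W_{K'}$, respectively, which gives \eqref{eq:W} and \eqref{eq:B}.
\end{proof}

\subsection{Derived boundary conditions}

For this subsection and the next, fix integers $D,J\ge0$, $a\ge D+J$, and $n'\ge0$, and set $n=a+n'$. Fix also a finite collection of boundary conditions, each with $e\le D$ and $\rho_n\le J$.

Choose distinct real numbers $y_1,\dots,y_a>1$ such that, for every $\fB=(\Theta,\eta,L)$ in the collection and every $T\subseteq[a]$, the set
\[\Theta_T=\{\theta\in\Theta:\eta_\theta(iy_k)=0\text{ for all }k\in T\}\]
is either empty or of dimension at most $m-|T|$. A general choice has this property, because the pairs $(\theta,(y_k))$ satisfying these equations form a set of dimension at most $m+a-|T|$. Put
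\[u_k=\pi(iy_k)=1-y_k^2<0,\]
and choose distinct numbers $v_1,\dots,v_a\in(0,1)$.

\begin{construction}\label{cons:derived}
Let $\fB=(\Theta,\eta,L)$ be a member of the collection, of type $(e,\ell,b,m)$. Let $T\subseteq[a]$ satisfy $|T|\le J$ and $\Theta_T\ne\emptyset$, which forces $|T|\le\ell$, and let $1\le e'\le e/2$. Set
\[j=e-2e',\qquad r=a-|T|-e\ge0,\qquad F(u)=\prod_{k\in[a]\setminus T}(u-u_k).\]
We define the \emph{derived condition} $\fB'=(\Theta',\eta',L')$ associated to $(\fB,T,e')$ as follows. Its parameter space is
\[\Theta'=\Theta_T\times\PP(\cP_{2\lfloor j/2\rfloor})\times\PP(\cP_{j-2\lfloor j/2\rfloor}).\]
For $\theta'=(\theta,h_1,h_2)\in\Theta'$, write $h=h_1h_2\in\cP_j$, and let
\[\eta'_{\theta'}=\Nm\left(\frac{\eta_\theta\,h_1}{\prod_{k\in T}(z^2+y_k^2)}\right).\]
The fraction is a polynomial by the definition of $\Theta_T$. Finally, $L'_{\theta'}$ consists of those $V\in\cP_{2e'-2}$ such that
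\begin{equation}\label{eq:old}
z\,h(z)^2\,V(\pi(z))\in L_\theta
\end{equation}
and
\begin{equation}\label{eq:new}
\sum_{p=1}^a\frac{q(v_p)\,(\Nm h)(v_p)\,V(v_p)}{F(v_p)}=0\qquad\text{for all real polynomials $q$ of degree less than $r$}.
\end{equation}
\end{construction}

There are only finitely many derived conditions. The next lemma is the point at which alternations are seen to be immune to base points.

\begin{lemma}\label{lem:derived}
The triple $\fB'$ is a boundary condition of type
\[\big(e',\ \ell+\lfloor j/2\rfloor-|T|,\ b+r,\ m-|T|+j\big).\]
Moreover,
\begin{equation}\label{eq:invariants}
\rho_{n'}(\fB')=\rho_n(\fB),\qquad\gamma_{n'}(\fB')=\gamma_n(\fB)+\lceil j/2\rceil.
\end{equation}
\end{lemma}

\begin{proof}
Items (i) and (ii) of Definition~\ref{def:bc} follow from the construction and the choice of the $y_k$. Conditions \eqref{eq:old} and \eqref{eq:new} are closed, semialgebraic, linear in $V$, and unchanged by rescaling $h_1$ or $h_2$. It remains to count the alternations of a nonzero $V\in L'_{\theta'}$.

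The polynomial in \eqref{eq:old} is nonzero, so it alternates at $b$ or more points of $(0,\infty)$. The factor $zh(z)^2$ alternates at none of them, and $\pi$ maps $(0,\infty)$ diffeomorphically onto $(1,\infty)$. Hence $V$ alternates at $b$ or more points of $(1,\infty)$.

Suppose that $V$ alternates at fewer than $r$ points of $(0,1)$, and let $q$ be the monic polynomial with simple zeros at exactly these points. Then $qV$ does not change sign on $(0,1)$. On this interval we have $F>0$, and $\Nm h\ge0$ by Observation~\ref{obs:norm}. All the terms of \eqref{eq:new} thus have the same sign, so all of them vanish. But $q\,(\Nm h)\,V$ is a nonzero polynomial of degree at most
\[(r-1)+j+(2e'-2)=r+e-3<a,\]
so it cannot vanish at $v_1,\dots,v_a$. We conclude that $V$ alternates at $b+r$ or more points of $(0,\infty)$.

Finally, using $e=2e'+j$, $r=a-|T|-e$, and $n'=n-a$, we compute
\begin{align*}
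\rho_{n'}(\fB')&=(m-|T|+j)+(2e'-2)-(b+r)-n'=m+(2e-2)-b-n,\\
\gamma_{n'}(\fB')&=n'+(b+r)-(\ell+\lfloor j/2\rfloor-|T|)-(2e'-2)=n+b-\ell-(2e-2)+j-\lfloor j/2\rfloor.\qedhere
\end{align*}
\end{proof}

\subsection{Specialization of solutions}

\begin{prop}\label{prop:descent}
Suppose that no derived condition has a solution on a certain set $Z'\subset\HH$ of $n'$ points. Then there is a set $Z\subset\HH$ of $n$ points on which no member of the original collection has a solution.
\end{prop}

\begin{proof}
\textbf{Step 1: The configuration.} Each point of $Z'$ has exactly one preimage under $\pi$ in $\HH$, and this preimage is not purely imaginary. Denote these preimages by $\xi_1,\dots,\xi_{n'}$. Set
\[\psi(u)=\sum_{p=1}^a\frac1{u-v_p}.\]
For small $\eps>0$, choose a set $Z_\eps\subset\HH$ of $n$ distinct points
\begin{align*}
\zeta_k(\eps)&=iy_k+\eps\,\psi(u_k)+O(\eps^2)\quad(k\in[a]),\\
\xi_l(\eps)&=\xi_l+O(\eps^2)\quad(l\in[n']).
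\end{align*}
By Lemma~\ref{lem:generic}, we can choose the error terms so that any solution on $Z_\eps$, of any member of the collection, has at most $J$ excused points. We claim that $Z=Z_\eps$ has the required property for all sufficiently small $\eps$.

If not, then along a sequence $\eps\to0$ there are solutions $(\theta_\eps,K_\eps)$ on $Z_\eps$. Passing to a subsequence, we may assume that they are solutions of a single condition $\fB$, and that the set
\[T=\{k\in[a]:\zeta_k(\eps)\text{ is excused}\}\]
is independent of $\eps$. Since $\Theta$ and $G_e$ are compact, we may also assume that $\theta_\eps\to\theta$ and that the polynomials $K_\eps$, suitably normalized, converge to some $K\in G_e$. We have $|T|\le J$, and by continuity,
\begin{equation}\label{eq:limit}
\theta\in\Theta_T,\qquad W_K\in L_\theta,\qquad\eta_\theta(\xi_l)\,K(\xi_l,\bar\xi_l)=0\ \text{ for all }l\in[n'].
\end{equation}

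\textbf{Step 2: The limit is even.} Let $S=[a]\setminus T$, so that $|S|\ge a-J\ge e$. For $k\in S$, the polynomial $K_\eps$ vanishes at $(\zeta_k(\eps),\overline{\zeta_k(\eps)})$. This point differs from $(iy_k,-iy_k)$ by $\eps\psi(u_k)\cdot(1,1)+O(\eps^2)$. Expanding and dividing by $iy_k$ gives
\begin{equation}\label{eq:expansion}
A_{K_\eps}(u_k)+\eps\,\psi(u_k)\,B_{K_\eps}(u_k)=O(\eps^2)\qquad(k\in S).
\end{equation}
Hence $A_K$ has at least $e$ zeros, and so $A_K=0$. Let $e'$, $K'$, and $h$ be as in Lemma~\ref{lem:even}, and let $\fB'$ be the derived condition associated to $(\fB,T,e')$, with $j$, $r$, and $F$ as in Construction~\ref{cons:derived}.

A real polynomial of odd degree has a real root, so we can write $h=h_1h_2$ with $h_1\in\cP_{2\lfloor j/2\rfloor}$ and $h_2\in\cP_{j-2\lfloor j/2\rfloor}$. We will show that $\theta'=(\theta,h_1,h_2)$ and $K'$ form a solution of $\fB'$ on $Z'$, which contradicts the hypothesis.

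\textbf{Step 3: The Wronskian.} Condition \eqref{eq:old} for $V=W_{K'}$ follows from \eqref{eq:W} and \eqref{eq:limit}. To verify \eqref{eq:new}, let $q$ have degree less than $r$. We have $\deg F=|S|=e+r$ and $\deg(qA_{K_\eps})\le\deg F-2$, so the residue theorem gives
\[\sum_{k\in S}\frac{q(u_k)A_{K_\eps}(u_k)}{F'(u_k)}=0.\]
Multiply \eqref{eq:expansion} by $q(u_k)/F'(u_k)$, sum over $k\in S$, divide by $\eps$, and let $\eps\to0$. The result is
\[\sum_{k\in S}\frac{q(u_k)\,\psi(u_k)\,B_K(u_k)}{F'(u_k)}=0.\]
The left-hand side is the sum of the residues of $q\psi B_K/F$ at the points $u_k$. This rational function is $O(u^{-2})$ at infinity, and its only other possible poles are simple poles at the $v_p$. Therefore
\[\sum_{p=1}^a\frac{q(v_p)\,B_K(v_p)}{F(v_p)}=0,\]
which is \eqref{eq:new}, by \eqref{eq:B}. Thus $W_{K'}\in L'_{\theta'}$.

\textbf{Step 4: The remaining nodes.} By \eqref{eq:K} and \eqref{eq:limit},
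\[\eta_\theta(\xi_l)\,|h(\xi_l)|^2\,K'\big(\pi(\xi_l),\overline{\pi(\xi_l)}\big)=0\qquad(l\in[n']).\]
Since $\xi_l$ is neither real nor purely imaginary, it is not a zero of $h_2$ or of any $z^2+y_k^2$. So if $\eta_\theta(\xi_l)h(\xi_l)=0$, then $\eta'_{\theta'}(\pi(\xi_l))=0$ by Observation~\ref{obs:norm}. In all cases, $\eta'_{\theta'}(\zeta)K'(\zeta,\bar\zeta)=0$ for every $\zeta\in Z'$, and $(\theta',K')$ is a solution.
\end{proof}

We can now prove the inductive theorem.

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
We will use the inequalities
\begin{equation}\label{eq:digits}
\alpha_c(x+y)\le\alpha_c(x)+\alpha_c(y),\qquad\alpha_c(x)\le\lceil x/2\rceil
\end{equation}
for integers $x,y\ge0$. The first holds because carries do not increase a digit sum. The second holds because the binary digit sum of $x$ is at most $(x\bmod2)+\lfloor x/2\rfloor$.

The proof is by induction on $c$. If $c=n=0$, then \eqref{eq:admissible} gives $b>2e-2$. No nonzero element of $\cP_{2e-2}$ has that many zeros, so there is no solution on $Z=\emptyset$.

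Let $c\ge1$. Put $a=n$ if $c=1$, and $a=D+J$ if $c\ge2$. By \eqref{eq:enough}, we have $a\ge D+J$, and the integers $c-1$, $\lfloor D/2\rfloor$, $J$, and $n'=n-a$ again satisfy the numerical hypothesis of the theorem. Each derived condition $\fB'$ has $e'\le\lfloor D/2\rfloor$, and $\rho_{n'}(\fB')\le J$ by \eqref{eq:invariants}. Since $e=j+2e'$ and $\alpha_c(2e')=\alpha_{c-1}(e')$, equations \eqref{eq:invariants} and \eqref{eq:digits} give
\[\gamma_{n'}(\fB')+\alpha_{c-1}(e')=\gamma_n(\fB)+\lceil j/2\rceil+\alpha_c(2e')\ge\gamma_n(\fB)+\alpha_c(e)>0.\]
By induction, there is a set $Z'$ of $n'$ points on which no derived condition has a solution. Proposition~\ref{prop:descent} now provides $Z$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\alpha=\alpha_c(d)$ and $J=\alpha-1$, and let $g\ge2d-1-\alpha$. Condition \eqref{eq:hyp} implies that $d\geq 3$ and $\alpha\le d-2$, so $g\ge4$.

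The $t$th binary digit of $d$ is $\lfloor d/2^t\rfloor-2\lfloor d/2^{t+1}\rfloor$. Summing over $0\le t<c$ gives
\[\sum_{t=0}^{c-1}\lfloor d/2^t\rfloor=2d-2\lfloor d/2^c\rfloor-\alpha.\]
Since $cJ\le2\lfloor d/2^c\rfloor-1$ by \eqref{eq:hyp}, inequality \eqref{eq:enough} holds with $D=d$ and $n=g$.

For $0\le\tau<d$, let $\fB_\tau$ be the boundary condition in which $e=d-\tau$, the parameter space is $\Theta=\PP(\cP_{2\tau})$, the map $\eta$ is the identity, and $L_\theta=\cP_{2e-2}$ for all $\theta$. It has type $(d-\tau,\tau,0,2\tau)$, so
\[\rho_g(\fB_\tau)=2d-2-g\le J,\qquad\gamma_g(\fB_\tau)=g-2d+2+\tau\ge\tau+1-\alpha.\]
By \eqref{eq:digits}, we have $\alpha_c(d-\tau)\ge\alpha-\tau$, and hence $\gamma_g(\fB_\tau)+\alpha_c(d-\tau)\ge1$. Theorem~\ref{thm:induction} gives a set $Z\subset\HH$ of $g$ points on which no $\fB_\tau$ has a solution.

A pair $(T,K)$ as in Proposition~\ref{prop:smoothing} would give a solution of $\fB_{|T|}$ on $Z$, with
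\[\eta_\theta(z)=\prod_{\zeta\in T}(z-\zeta)(z-\bar\zeta).\]
So no such pair exists, and Proposition~\ref{prop:smoothing} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\lambda$ be a large integer, and set $p=\lceil2\log_2\lambda\rceil$ and $c=\lambda-p$. Every $d\ge2^{\lambda-1}$ satisfies
\[2\lfloor d/2^c\rfloor\ge2^p\ge\lambda^2>c\,(\alpha_c(d)-1),\]
so \eqref{eq:hyp} holds for such $d$ as soon as $\alpha_c(d)\ge1$.

For (i), take $d=2^\lambda-1$, so that $\alpha_c(d)=c$, and take $g=2d-1-c$. Then $2^\lambda<g<2^{\lambda+1}$, and therefore $c>\log_2g-2\log_2\log_2g-2$. Theorem~\ref{thm:main} gives a curve with
\[\gon_\R(X)\ge d+1=\frac{g+3+c}2>\frac g2+\frac12\log_2g-\log_2\log_2g.\]

For (ii), we may assume $\delta<1/4$. Let $2^\lambda\le g<2^{\lambda+1}$ and $d_0=\lfloor g/2\rfloor$, and let $N$ be the number of ones among the binary digits of $d_0$ in positions $p,\dots,c-1$. For all but $o(2^\lambda)$ values of $g$ in this range, we have both
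\[(d_0\bmod2^p)<2^p-\lambda\qquad\text{and}\qquad N\ge\Big(\frac12-\delta\Big)\lambda.\]
The first holds because $2^p\ge\lambda^2$, and the second by the law of large numbers. For such $g$, the integer $d=d_0+\lfloor N/2\rfloor$ has the same digits as $d_0$ in all positions from $p$ on. Hence $\alpha_c(d)\ge N\ge 1$ and $2d-1-\alpha_c(d)\le2d_0-1<g$. Theorem~\ref{thm:main} gives a curve with
\[\gon_\R(X)\ge d+1\ge\frac g2+\frac N2,\]
and $N/2\ge(\frac14-\delta)\log_2g$ once $\lambda$ is large.

For (iii), take $c=7$ and $d=2943=22\cdot2^7+127$. Then $\alpha_7(d)=7$, and \eqref{eq:hyp} reads $44>42$. The genus is $2d-8=5878$, for which the right-hand side of \eqref{eq:Ballico} equals $2943$.
\end{proof}

\end{document}
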